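\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\Se}{\mathbb S}
\renewcommand{\O}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HHom}{\underline{Hom}}
\DeclareMathOperator{\EEnd}{\underline{End}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
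\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Amp}{Amp}

\begin{document}

\title{On strong exceptional collections on rational surfaces with quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $X$ be a normal projective surface over $\C$ with quotient singularities. It is the coarse moduli space of a unique smooth Deligne--Mumford stack $\XX$ in which only finitely many points have nontrivial stabilizers. This is the \emph{canonical stack} of $X$. Our aim is to describe the category $\D(\XX)=\D^b(\coh\XX)$ by a quiver with relations.

A collection $(E_1,\ldots,E_n)$ in a triangulated category is \emph{exceptional} if $\Hom^\bullet(E_k,E_k)=\C$ and $\Hom^\bullet(E_k,E_l)=0$ for $k>l$. It is \emph{full} if it generates the category, and \emph{strong} if $\Hom^i(E_k,E_l)=0$ for all $k,l$ and all $i\ne0$. A full strong collection identifies $\D(\XX)$ with the derived category of modules over the morphism algebra $\bigoplus\Hom(E_k,E_l)$, see~\cite{Bo}.

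Full exceptional collections on such stacks are known. Y.\,Kawamata~\cite{Ka} found them in the toric case. A.\,Elagin~\cite{El} constructed them on the non-toric log Del Pezzo hypersurfaces of degree $4n-2$ in $\P(1,2,2n-1,4n-3)$. His collections are not strong, and they contain torsion sheaves if $n>2$. G.\,Gugiatti and F.\,Rota~\cite{GuR} treated the Johnson--Koll\'ar series. A theorem of A.\,Ishii and K.\,Ueda~\cite{IU} implies that a full exceptional collection exists whenever $X$ is rational.

Less is known about strong collections. L.\,Borisov and Z.\,Hua~\cite{BH} constructed them on toric Del Pezzo stacks. A.\,J.\,Gomez Saltachin~\cite{GS} did so for the log Del Pezzo blow-ups of $\P(1,1,3)$. For smooth rational surfaces, L.\,Hille and M.\,Perling~\cite{HP} constructed tilting bundles, whose summands need not be exceptional.

In this paper we prove the following two statements, with no restriction on the number or the type of the quotient singularities.
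\begin{itemize}
\item \emph{If $X$ is rational, then $\D(\XX)$ has a full strong exceptional collection of torsion-free sheaves which are locally free outside the singular points} (theorem~\ref{main}).
\item \emph{If $X$ is any log Del Pezzo surface, then $\D(\XX)$ has a full strong exceptional collection of vector bundles} (theorem~\ref{bundles}).
\end{itemize}
The second statement holds for all rational $X$ satisfying a numerical condition. This condition is fulfilled whenever $K_X$ is not pseudo-effective, and also for some surfaces with ample $K_X$. We do not know whether it can be omitted.

The construction goes as follows. Let $Y$ be the minimal resolution of $X$. We embed $\D(Y)$ into $\D(\XX)$ and generate the complement by exceptional sheaves $G_1,\ldots,G_r$ of finite length with no $\Ext^2$ between them. On $Y$ we construct a special collection of bundles, called a frame. Then we add the sheaves $G_j$ one at a time and make mutations, so that the dual collection stays strong. All members of the resulting strong collection are generated by its first member. If this member is locally free, one more mutation turns the others into vector bundles. To make it locally free, we construct the frame along a minimal model program for $Y$ and keep track of semistability.

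Mutations are defined by the triangles
$$L_E F\to\Hom^\bullet(E,F)\otimes E\to F\quad\text{and}\quad
E\to\Hom^\bullet(E,F)^*\otimes F\to R_FE.$$
For mutations, dual collections and Serre functors we refer to~\cite{Bo,BK}. The Serre functor of $\D(\XX)$ is $-\otimes\omega_\XX[2]$. We write $\D^{\le m}$ for the complexes with no cohomology sheaves in degrees $>m$. An object is \emph{built from} a given set of objects if it is an iterated extension of them, no shifts being allowed.

The basic objects are introduced in section~\ref{basic}, and the theorems are proved in section~\ref{constr}. Section~\ref{examples} contains consequences and examples.

\section{Basic objects and their properties.}\label{basic}

From now on $X$ is rational. Let $\pi\colon Y\to X$ be the minimal resolution and $q\colon\XX\to X$ the natural map. Both are isomorphisms over the smooth locus $U\subset X$. The simple sheaves on $\XX$ are the sheaves $\O_x\otimes\rho$, where $\rho$ is an irreducible representation of the stabilizer of $x$.

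\subsection{The functor $\Phi$.}

For a vector bundle $E$ and a coherent sheaf $F$ on $Y$ put
$$\cR(E,F)=R^1\pi_*\HHom(E,F).$$
The fibres of $\pi$ have dimension at most one, so $R^1\pi_*$ is right exact. Quotient singularities are rational, so $\cR(E,E)=0$ for every line bundle $E$.

Fix a nonzero bundle $T_0$ on $Y$ with $\cR(T_0,T_0)=0$. It will be specified in section~\ref{constr}. The next lemma is a variant of a construction of M.\,Van den Bergh~\cite[sect.~3]{VdB}.

\begin{lemma}\label{tilting}
There is a bundle $T$ on $Y$ with a direct summand $T_0$ such that
\begin{itemize}
\item[(a)] $\cR(T_0,F)=0$ implies $\cR(T,F)=0$ for every coherent sheaf $F$;
\item[(b)] $T$ is a tilting bundle over every affine open subset of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\O(1)$ be very ample on $Y$. The bundle $N=\O(-m)\oplus\O(-m-1)\oplus\O(-m-2)$ generates the derived category of every open subset of $Y$ \cite[theorem~4]{Or2}. For $m\gg0$ it is a subbundle of a sum of copies of $T_0$. Hence $\cR(T_0,F)=0$ implies $\cR(N,F)=0$.

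For a sufficiently ample line bundle $\cL$ on $X$, the Leray spectral sequence gives a surjection
$\Ext^1(T_0\otimes\pi^*\cL^{-1},N)\to H^0(\cR(T_0,N)\otimes\cL)$.
Consider the universal extension
$$0\to N\to T'\to(T_0\otimes\pi^*\cL^{-1})^{\oplus b}\to0$$
and apply $R\pi_*\HHom(T_0,-)$. The connecting map to the finite length sheaf $\cR(T_0,N)$ is surjective, so $\cR(T_0,T')=0$. The bundle $T=T_0\oplus T'$ satisfies (a), and taking $F=T$ we get $\cR(T,T)=0$. Over an affine open subset $T$ generates $N$, which proves (b).
\end{proof}

For a set $\Sigma$ of simple sheaves, let $\D_\Sigma\subset\D(\XX)$ consist of the complexes whose cohomology sheaves have finite length and composition factors in $\Sigma$. The next statement is a form of the special McKay correspondence, compare~\cite{IU}.

\begin{predl}\label{Phi}
There is a fully faithful functor $\Phi\colon\D(Y)\to\D(\XX)$ with a right adjoint $\Psi$. Both functors commute with restriction to open subsets of $X$ and are the identity over $U$. Moreover:
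\begin{itemize}
\item[(a)] $\Phi(T_0)$ is a vector bundle.
\item[(b)] If $F$ is a sheaf, then $\Phi(F)\in\D^{\le1}$. If also $\cR(T_0,F)=0$, then $\Phi(F)\in\D^{\le0}$.
\item[(c)] $\Psi(\D^{\le0})\subset\D^{\le0}$. If $E$ is a bundle on $Y$ and $M$ is a finite length sheaf on $\XX$, then $\Hom^{>1}(\Phi E,M)=0$.
\item[(d)] Put $\cB=\Phi(\D(Y))$ and $\cA={}^\perp\cB$. Then $\D(\XX)=\langle\cB,\cA\rangle$, and $\cA=\D_\Sigma$ for a finite set $\Sigma$ of simple sheaves supported outside $U$.
\end{itemize}
\end{predl}

\begin{proof}
Put $\Lambda=\pi_*\EEnd T$. Let $\cT$ be the reflexive extension of $T|_U$ to $\XX$. It is a vector bundle, and we claim that $\Lambda=q_*\EEnd\cT$.

Let $D$ be an effective exceptional divisor on $Y$. By right exactness, $H^1(D,\EEnd T|_D)=0$. The bundle $\omega_Y$ is $\pi$-nef, hence generated by its sections locally over $X$ \cite[theorem~12.1]{Li}. Therefore $H^1(D,\EEnd T\otimes\omega_Y|_D)=0$, and duality on $D$ gives $H^0(D,(\EEnd T)(D)|_D)=0$. Thus $\pi_*((\EEnd T)(D))=\Lambda$ for all $D$. This means that $\Lambda$ is the direct image of $\EEnd T|_U$, and the claim follows.

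The functor $R\pi_*\HHom(T,-)\colon\D(Y)\to\D^b(\coh\Lambda)$ is an equivalence with inverse $-\otimes^L_\Lambda T$, and all objects of its target are locally perfect. Indeed, these assertions are local on $X$, and over an affine subset they follow from lemma~\ref{tilting}b by tilting theory \cite[theorem~7.6]{HV}. Define
$$\Phi(F)=R\pi_*\HHom(T,F)\otimes^L_\Lambda\cT,\qquad
\Psi(M)=q_*\HHom(\cT,M)\otimes^L_\Lambda T.$$
By the claim, the adjunction unit is an isomorphism on $T$. Since $T$ generates locally over $X$, the functor $\Phi$ is fully faithful.

Part (a) holds because $\Phi(T)=\cT$, and (b) follows from lemma~\ref{tilting}a. The functor $q_*\HHom(\cT,-)$ is exact, which gives the first half of (c). The second half follows by adjunction, since $\Psi(M)$ is supported in dimension at most one.

Exactness also shows that $\cB^\perp=\ker\Psi$ equals $\D_{\Sigma'}$, where $\Sigma'$ is the finite set of simple sheaves $S$ with $\Hom(\cT,S)=0$. The category $\cB$ is admissible, as $\D(Y)$ has a full exceptional collection. Finally, $\cA=\cB^\perp\otimes\omega_\XX^{-1}$ by Serre duality.
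\end{proof}

\subsection{Exceptional sheaves at the singular points.}

We need an exceptional collection in $\cA$ with additional vanishing properties. Let $\cG$ be the class of sheaves $M\in\cA$ such that
$$\Ext^2(S,M)=0\quad\text{and}\quad\Hom^{>0}(\Phi E,M)=0$$
for all $S\in\Sigma$ and all bundles $E$ on $Y$. This class is closed under extensions. It is also closed under quotients, by proposition~\ref{Phi}c and the vanishing of $\Ext^3$. Note that $\Ext^2(M',M)=0$ for $M\in\cG$ and any sheaf $M'\in\cA$.

\begin{lemma}\label{inj}
There is $I\in\cG$ with $\Hom(S,I)\ne0$ and $\Ext^1(S,I)=0$ for all $S\in\Sigma$.
\end{lemma}

\begin{proof}
For $y\in Y$, the object $\Phi(\O_y)$ lies in $\D^{\le0}$ and has cohomology of finite length. For every simple sheaf $S$ we have $\Hom^{>2}(\Phi\O_y,S)=\Hom^{>2}(\O_y,\Psi S)=0$. By Serre duality, $\Hom^{<0}(S,\Phi\O_y)=0$ for every simple $S$. Hence $\Phi(\O_y)$ is a sheaf.

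Choose a bundle $V$ on $\XX$ whose fibres contain all irreducible representations of the stabilizers. A sum of tensor powers of the tangent bundle will do. Let $\Psi'$ be the left adjoint of $\Phi$. By adjunction, $\Hom^\bullet(\Psi'V,\O_y)$ is concentrated in degree $0$ and $\Hom^\bullet(\O_y,\Psi V)$ in degree $2$ for all $y$. So $\Psi'V$ and $\Psi V$ are vector bundles.

Define $I\in\cA$ by the adjunction triangle
$$V\to\Phi\Psi'V\to I[-1].$$
Then $I\in\D^{\le0}$ by proposition~\ref{Phi}b. For $S\in\Sigma$, the group $\Hom^i(S,I)=\Ext^{i+2}(S,V)$ is nonzero exactly when $i=0$. Since $I\in\D_\Sigma$, it follows that $I$ is a sheaf.

Applying $\Psi$, we see that $\Psi I[-1]$ is the cone of a map of bundles $\Psi V\to\Psi'V$ which is invertible over $U$. Thus $\Psi I=J[1]$ for a sheaf $J$ supported on the exceptional curves. Consequently $\Hom^i(\Phi E,I)=H^{i+1}(E^\vee\otimes J)=0$ for $i>0$.
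\end{proof}

The next proposition is modelled on the theorem of V.\,Dlab and C.\,M.\,Ringel that algebras of global dimension two are quasi-hereditary~\cite{DR}.

\begin{predl}\label{G}
There are a numbering $S_1,\ldots,S_r$ of $\Sigma$ and sheaves $G_1,\ldots,G_r\in\cG$ such that, for every $j$, the collection $(G_j,\ldots,G_r)$ is exceptional and generates $\cA_j=\D_{\{S_j,\ldots,S_r\}}$.
\end{predl}

\begin{proof}
By lemma~\ref{inj}, a sheaf in $\cA$ with simple socle embeds into $I$. So the lengths of such sheaves are bounded.

We use descending induction, starting with $\cA_{r+1}=0$. We require in addition that $G_j$ has socle $S_j$ and $G_j/S_j\in\cA_{j+1}$. Suppose that the indices greater than $j$ have been treated. Take a quotient $M$ of $I$ of minimal length with $M\notin\cA_{j+1}$. For every simple subsheaf $S\subset M$ we have $M/S\in\cA_{j+1}$, and so $S\notin\cA_{j+1}$. It follows that $S$ is unique, and we call it $S_j$. Among the sheaves $M\in\cG$ with socle $S_j$ and with $M/S_j\in\cA_{j+1}$, choose one of maximal length and call it $G_j$.

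We use the following observation. Let $i\ge j$, let $M\in\cG\cap\cA_{i+1}^\perp$ have socle $S_j$, and let
\begin{equation}\label{ext}
0\to M\to M'\to G_i\to0
\end{equation}
be a nonsplit extension. Then $M'$ lies in $\cG$ and has socle $S_j$. Indeed, the restriction $\Ext^1(G_i,M)\to\Ext^1(S_i,M)$ is an isomorphism, so the socle of $G_i$ does not lift to $M'$.

Suppose that $i>j$ and $G_j\in\cA_{i+1}^\perp$. Then $\Hom^\bullet(G_i,G_j)=\Hom^\bullet(S_i,G_j)$. This vanishes in degree $0$ because $S_i\ne S_j$, and in degree $2$ because $G_j\in\cG$. It vanishes in degree $1$ by the observation and the maximality of $G_j$. So $G_j\in\cA_i^\perp$, and descending induction on $i$ gives $G_j\in\cA_{j+1}^\perp$.

Now $\Hom^\bullet(G_j,G_j)=\Hom^\bullet(S_j,G_j)$ is $\C$ in degree $0$ and zero in degree $2$. Assume that $\Ext^1(G_j,G_j)\ne0$, and form~(\ref{ext}) with $i=j$ and $M=G_j$. The sheaf $M'$ again lies in $\cG\cap\cA_{j+1}^\perp$ and has socle $S_j$. Moreover, $\Ext^1(G_j,M')$ maps onto $\Ext^1(G_j,G_j)$, as $\Ext^2(G_j,M)=0$. So we can replace $M$ by $M'$ and repeat indefinitely, contrary to the bound on the length. Thus $G_j$ is exceptional. Together with $\cA_{j+1}$ it generates $S_j$, hence $\cA_j$.
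\end{proof}

Put $\cB_j=\langle\cB,G_1,\ldots,G_j\rangle$, so that $\cB_0=\cB$ and $\cB_r=\D(\XX)$. Let $\Se_j$ be the Serre functor of $\cB_j$.

We recall a general formula. Let $\cC=\langle\cC',\cC''\rangle$ be a decomposition into admissible subcategories, and let $F\in\cC'$. Take the triangle $F^\flat\to F\to F''$ with $F''\in\cC''$ and $F^\flat\in{}^\perp\cC''$. Then
\begin{equation}\label{serre}
\Se_{\cC'}F\cong\Se_{\cC}F^\flat,
\end{equation}
because the right side lies in $\cC'$ and represents $\Hom(F,-)^*$ on $\cC'$.

\begin{lemma}\label{rightexact}
If $F\in\cB_j\cap\D^{\le m}$, then $\Se_jF\in\D^{\le m-2}$.
\end{lemma}

\begin{proof}
Apply~(\ref{serre}) to $\D(\XX)=\langle\cB_j,\cA_{j+1}\rangle$. We have to show that $F^\flat\in\D^{\le m}$. Suppose that its top cohomology sheaf is in degree $t>m$. This sheaf is a quotient of $\mathcal H^{t-1}(F'')$, so it lies in $\cA_{j+1}$. The nonzero map $F^\flat\to\mathcal H^t(F^\flat)[-t]$ contradicts $F^\flat\in{}^\perp\cA_{j+1}$.
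\end{proof}

\subsection{Frames on smooth rational surfaces.}

In this subsection $Y$ is any smooth projective rational surface and $K=K_Y$. For a torsion-free sheaf $E$ put $\nu(E)=c_1(E)/\rk E$ and $\mu_H(E)=H\cdot\nu(E)$. Semistability means slope semistability with respect to a nef class in $\mathrm{Pic}\,Y\otimes\Q$. The Riemann--Roch formula gives
\begin{equation}\label{RR}
\chi(A,B)-\chi(B,A)=-\rk A\,\rk B\;K\cdot(\nu(B)-\nu(A)).
\end{equation}

The first lemma adapts the usual proof of anticanonical stability of exceptional bundles, see~\cite{GoR,KuO}. Related results on Hirzebruch surfaces are in~\cite{CH}.

\begin{lemma}\label{stab}
Put $H_t=H_0-tK$ and let $\tau>0$ be rational. Suppose that $H_0$ is nef, $H_\tau$ is ample, $K\cdot H_0<0$ and $K\cdot H_\tau<0$. Then every $H_0$-semistable exceptional bundle $E$ is $H_\tau$-semistable.
\end{lemma}

\begin{proof}
Let $w(t)=\mu_{H_t}^{\max}(E)-\mu_{H_t}^{\min}(E)$. This nonnegative function is a supremum of linear functions, with $w(0)=0$ and $w(\tau)<\infty$. So its zeros in $[0,\tau]$ form a segment $[0,t_0]$. If $t_0<\tau$, convexity gives a rational $t>t_0$ with $0<w(t)<-K\cdot H_t$.

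Let $A\subset E$ be the maximal destabilizing subsheaf for $H_t$, and let $B=E/A$. Then $\Hom(A,B)=0$. By Serre duality and the bound on $w(t)$, all groups $\Ext^2$ between $A$, $B$, $E$ vanish. Hence $\Ext^1(E,E)=0$ maps onto $\Ext^1(A,B)$, and $\chi(A,B)=0$. Since $E$ is simple, $\Hom(B,A)=0$, and so $\chi(B,A)\le0$.

Put $\delta=\nu(B)-\nu(A)$. We have $-K\cdot\delta\ge0$ by~(\ref{RR}), and $H_0\cdot\delta\ge0$ by semistability. Thus $H_t\cdot\delta\ge0$, contrary to the choice of $A$.
\end{proof}

We call an exceptional pair of bundles $(W_0,W_1)$ a \emph{Kronecker pair} if $W_0$ is a line bundle, $\Hom^\bullet(W_0,W_1)$ is concentrated in degree $0$ and has dimension $h\ge3$, and the morphisms $W_0\to W_1$ have no common zero. For such a pair put $W_{n+1}=R_{W_n}W_{n-1}$. Then $\Hom^\bullet(W_n,W_{n+1})=\C^h$ for all $n$.

\begin{lemma}\label{kron}
All $W_n$ are vector bundles, and there are exact sequences
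\begin{equation}\label{W}
0\to W_{n-1}\to W_n^{\oplus h}\to W_{n+1}\to0.
\end{equation}
For $n\ge2$, every nonzero morphism $W_n\to W_{n+1}$ is injective on all fibres. The same holds for $n=1$ if it holds for $n=0$.
\end{lemma}

\begin{proof}
Put $V_n=\Hom(W_{n-1},W_n)$, so that $V_{n+1}=V_n^*$. The coevaluation map sends a vector $w\ne0$ of the fibre $W_{n-1}(y)$ to a tensor of rank $\dim V_nw$ in $V_n^*\otimes W_n(y)$. If all these ranks are positive, then $W_{n+1}$ is the quotient bundle, and $\xi\in V_{n+1}$ acts by $w'\mapsto[\xi\otimes w']$. If all these ranks are at least $2$, then no nonzero tensor $\xi\otimes w'$ is killed. In that case every nonzero $\xi$ is injective on fibres, and at the next step all ranks equal $h$.

For $n=1$ the ranks are positive and only a line is killed in each fibre. So for $n=2$ the ranks are at least $h-1\ge2$. The lemma follows by induction.
\end{proof}

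A sequence of positive integers with $a_{n-1}+a_{n+1}=ha_n$, $h\ge3$, tends to infinity, since its second differences are at least $1$. In particular $\rk W_n\to\infty$.

By a \emph{frame} on $Y$ we mean a full exceptional collection of vector bundles $(B_0,B_1,\ldots,B_k,Q)$ such that $(B_0,B_1)$ is a Kronecker pair and
$$\Hom(B_i,B_l)=0\quad\text{for }1\le i<l\le k.$$
Let $\Amp^-(Y)$ be the set of ample $\Q$-classes $H$ with $K\cdot H<0$. It is nonempty, as one sees by perturbing the pullback of a line or of a fibre of a ruling.

\begin{predl}\label{frames}
Let $\Omega\subset\Amp^-(Y)$ be open and nonempty. Then there are a class $H\in\Omega$ and a sequence of frames $(B_0,\ldots,B_k,Q)$ such that, for $1\le i\le k$:
\begin{itemize}
\item[(a)] $B_i$ and $Q$ are $H$-semistable;
\item[(b)] along the sequence, $\rk Q\to\infty$ and $\liminf\,(\mu_A(B_i)-\mu_A(Q))\ge0$ for every ample class $A$;
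\item[(c)] $\dim\Hom(B_i,Q)<\rk Q$, and a nonzero morphism $B_i\to Q$ is nonzero on every fibre.
\end{itemize}
\end{predl}

\begin{proof}
We use induction on the Picard number, and we freely discard finitely many terms of a sequence. Take $H_1\in\Omega$. By the cone and rationality theorems~\cite{KM}, there is a rational $\tau>0$ such that $N=H_1+\tau K$ is nef and vanishes on a $K$-negative extremal ray. We have $K\cdot N\le0$. This is clear if $K^2\le0$, and follows from the Hodge index theorem if $K^2>0$. There are three types of extremal ray.

\smallskip
1. \emph{$Y=\P^2$.}

Start with the Kronecker pair $(\O(-1),\O)$ and take the collections $(\O(-2),W_n,W_{n+1})$ for $n\gg0$. By~(\ref{W}), the bundle $W_n(2)$ is globally generated and has no higher cohomology. So these collections are frames. Exceptional bundles on $\P^2$ are stable~\cite{GoR}, which gives (a). By~(\ref{RR}), the class $\nu(W_{n+1})-\nu(W_n)$ has degree $1/(\rk W_n\rk W_{n+1})$, which gives (b). Part (c) follows from lemma~\ref{kron}.

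\smallskip
2. \emph{The ray is spanned by the fibre $f$ of a $\P^1$-bundle $Y\to\P^1$.}

Here $N$ is a nonnegative multiple of $f$. As $\Omega$ is open, it contains a class $H=af-\tau K$ with $a>0$. Fix a divisor $L_0$ with $L_0\cdot f=-1$, and let $L=L_0+bf$ with $b\to+\infty$. The collection $(\O(L-f),\O(L),\O,\O(f))$ is full and exceptional~\cite{Or1}. Hence so is $(\O(K+f),\O(L-f),\O(L),\O)$.

For large $b$, the space $\Hom^\bullet(\O(L),\O)$ is concentrated in degree $1$ and has dimension $h=-K\cdot L=2b+\mathrm{const}$. Up to a shift, the right mutation of $\O(L)$ is the universal extension
$$0\to\O^{\oplus h}\to W_1\to\O(L)\to0.$$
The pair $(W_0,W_1)$ with $W_0=\O$ is a Kronecker pair, and nonzero sections of $W_1$ vanish nowhere. Consider the full exceptional collection
$$(\O(K+f),\ \O(L-f),\ W_1,\ W_2).$$
Its first two terms form a Kronecker pair for large $b$, since $(L-2f-K)\cdot f=1$.

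For large $b$ the class $H_0=hf-K$ lies in $\Amp^-(Y)$, and $H_0\cdot L=0$. So $W_1$ is $H_0$-semistable of slope zero. The same holds for $W_2$, which is a quotient of $W_1^{\oplus h}$ of slope zero. Since $\frac haH=H_0-(\frac{h\tau}a-1)K$, lemma~\ref{stab} gives (a).

The classes $\nu(W_1)=L/(h+1)$ and $\nu(W_2)=hL/(h^2+h-1)$ both tend to $f/2$, while $A\cdot(L-f)\to+\infty$ for ample $A$. This gives (b). Together with (a), it also shows that $\O(L-f)$ has no nonzero morphisms to $W_1$ or $W_2$ for large $b$. So our collection is a frame, and (c) follows from lemma~\ref{kron}.

\smallskip
3. \emph{The ray is spanned by a $(-1)$-curve $C$.}

Let $\sigma\colon Y\to Y'$ contract $C$ to a point $y$. Then $N=\sigma^*N'$, where $N'$ is nef and $K_{Y'}\cdot N'\le0$. So $N'$ lies in the closure of $\Amp^-(Y')$, and the open set
$$\Omega'=\{H'\in\Amp^-(Y')\mid\sigma^*H'-\tau K\in\Omega\}$$
is nonempty. By induction we get $H'\in\Omega'$ and frames $(B_0,\ldots,B_k,Q)$ on $Y'$. We denote their pullbacks by the same letters. Put $H=\sigma^*H'-\tau K$ and $d=\rk Q\ge2$.

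The collection $(Q^\vee,B_k^\vee,\ldots,B_0^\vee,\O_C)$ on $Y$ is full and exceptional~\cite{Or1}. We have $R_{\O_C}B_i^\vee[-1]=B_i^\vee(-C)$. The object $L_{Q^\vee}\O_C$ is the kernel of the surjection $Q(y)\otimes Q^\vee\to\O_C$. It is a bundle of rank $d^2$, and we denote its dual by $Q^+$. Making these mutations and dualizing, we obtain the full exceptional collection
\begin{equation}\label{newframe}
(B_0(C),\ldots,B_k(C),\ Q,\ Q^+).
\end{equation}

By (c), the triples $(Q^\vee,B_i^\vee,\O_C)$ with $i\ge1$ satisfy the assumptions of lemma~\ref{triple} below, whose proof is independent of this section. Therefore
$$\Hom(B_i(C),Q)=\Hom(B_i(C),Q^+)=0\quad\text{for }i\ge1,$$
and~(\ref{newframe}) is a frame. The space $\Hom(Q,Q^+)=Q(y)^*$ has dimension $d<d^2$. On each fibre, the kernel of $Q(y)^*\otimes Q\to Q^+$ has dimension at most one. So no nonzero morphism $Q\to Q^+$ vanishes at a point, and (c) holds.

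Since $\nu(Q^+)=\nu(Q)+C/d^2$ and $\sigma_*A$ is ample for ample $A$, part (b) is inherited from $Y'$. Outside $C$, the bundles $B_i(C)$, $Q$, $Q^+$ are isomorphic to $B_i$, $Q$, $Q^{\oplus d}$. So they are $\sigma^*H'$-semistable, and lemma~\ref{stab} gives (a).
\end{proof}

\section{Construction of strong exceptional collections.}\label{constr}

Again $Y$ denotes the minimal resolution of $X$.

\begin{theorem}\label{main}
Let $X$ be a rational projective surface with quotient singularities. Then $\D(\XX)$ has a full strong exceptional collection of torsion-free sheaves which are locally free over the smooth locus of $X$.
\end{theorem}

The proof rests on two lemmas. The first one describes a single mutation.

\begin{lemma}\label{triple}
Let $(P,F,G)$ be an exceptional triple and $V=\Hom(P,G)$. Suppose that
\begin{itemize}
\item[(a)] $\Hom^\bullet(P,G)=V$, $\Hom^{<0}(P,F)=0$ and $\Hom^{>0}(F,G)=0$;
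\item[(b)] $\dim\Hom(P,F)<\dim V$;
\item[(c)] every nonzero map $P\to F$ has a nonzero composition with some map $F\to G$.
\end{itemize}
Put $P^+=L_PG$ and $F^+=R_GF[-1]$. Then $\Hom^\bullet(P^+,P)=V^*$ and
$$\Hom^{\le0}(P,F^+)=\Hom^{\le0}(P^+,F^+)=0.$$
\end{lemma}

\begin{proof}
The first equality follows from the triangle $P^+\to V\otimes P\to G$. The graded space $N=\Hom^\bullet(F,G)^*$ lives in degrees $\ge0$. Apply $\Hom(P,-)$ to the triangle $F^+\to F\to N\otimes G$. We get $\Hom^{<0}(P,F^+)=0$ and an exact sequence
$$0\to\Hom(P,F^+)\to\Hom(P,F)\xrightarrow{\alpha}N^0\otimes V\to\Hom^1(P,F^+).$$
By (c) the map $\alpha$ is injective, so $\Hom(P,F^+)=0$.

The same triangle gives $\Hom^{i+1}(G,F^+)=N^i$. Now apply $\Hom(-,F^+)$ to the triangle defining $P^+$. We get $\Hom^{<0}(P^+,F^+)=0$ and
$$\Hom(P^+,F^+)=\ker\bigl(N^0\to V^*\otimes\Hom^1(P,F^+)\bigr).$$
This kernel consists of the $\beta\in N^0$ with $\beta\otimes V\subset\operatorname{im}\alpha$. It is zero by (b).
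\end{proof}

The second lemma tells when a dual collection is strong and consists of sheaves. Let $\cP$ be the class of objects $F\in\D(\XX)$ such that $\Hom^{>1}(F,S)=0$ for all simple sheaves $S$ and $\Hom^{>0}(F,\O_x)=0$ for all $x\in U$. This class is closed under extensions and under the shift $[-1]$. It contains $G_j[-1]$. By proposition~\ref{Phi}c it also contains $\Phi(E)$ for every bundle $E$ on $Y$.

An object of $\cP\cap\D^{\le0}$ is a torsion-free sheaf which is locally free over $U$. Indeed, on a local chart its minimal free resolution lies in degrees $-1$ and $0$, and over $U$ it lies in degree $0$. So the differential is injective, and its cokernel has no subsheaves of finite length.

Let $(P,F_1,\ldots,F_s)$, $s\ge1$, be an exceptional collection generating a subcategory $\cC\subset\D(\XX)$ with Serre functor $\Se$. We call the collection \emph{good} if
\begin{itemize}
\item[(G1)] $\Hom^{<0}(P,F_i)=0$ for all $i$, and $\Hom^{\le0}(F_i,F_l)=0$ for $i<l$;
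\item[(G2)] $\Se P$ and $\Se F_s$ lie in $\D^{\le-1}$, and $\Se F_i\in\D^{\le-2}$ for $i<s$;
\item[(G3)] $P$ and all $F_i$ lie in $\cP$.
\end{itemize}
The vanishing of higher $\Ext$ groups in the next lemma is an instance of the correspondence between simple-minded collections and silting objects~\cite{KY}. Two-sided bounds on derived fibres are used in a similar way in~\cite[theorem~3.1]{Ba}.

\begin{lemma}\label{dual}
Suppose that the collection is good. Then $\cC$ has a full strong exceptional collection $(E_1,\ldots,E_{s+1})$ of torsion-free sheaves, locally free over $U$, such that
\begin{itemize}
\item[(a)] $E_1=\Se F_s[-1]$ and $E_{s+1}=P$;
\item[(b)] every $E_i$ is a quotient of a direct sum of copies of $E_1$;
\item[(c)] every $E_i$ is built from the objects $P[-m]$ and $F_l[-1-m]$ with $m\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $(D_{s+1},\ldots,D_1)=(P,F_1[-1],\ldots,F_s[-1])$ and $C_a=\Se D_a$. By (G1),
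\begin{equation}\label{simple}
\Hom^{\le0}(D_a,D_b)=\Hom^{\le0}(C_a,C_b)=0\quad\text{for }a\ne b.
\end{equation}
Let $(E_1,\ldots,E_{s+1})$ be the dual full exceptional collection. It is determined by $\Hom^\bullet(D_a,E_i)=\delta_{ai}\C$, or equivalently by $\Hom^\bullet(E_i,C_a)=\delta_{ai}\C$. Accordingly, $E_i$ can be computed in two ways, and (a) is immediate from them.

First, $E_i$ is obtained from $D_i$ by the operations $M\mapsto L_{D_a}M[1]$ for $a=i+1,\ldots,s+1$. By~(\ref{simple}) and induction, $\Hom^{\le0}(D_a,M)=0$ at each step. So the step extends $M$ by objects $D_a[-m]$ with $m\ge0$. This proves (c), and (G3) gives $E_i\in\cP$.

Second, $E_i$ is obtained from $C_i$ by the operations $M\mapsto R_{C_a}M[-1]$ for $a=i-1,\ldots,1$. Now $\Hom^{\le0}(M,C_a)=0$ at each step, so the step extends $M$ by objects $C_a[m]$ with $m\ge0$. Therefore $\Hom^{>0}(E_l,E_i)=0$ for all $l$.

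By (G2), we have $C_1\in\D^{\le0}$ and $C_a\in\D^{\le-1}$ for $a>1$. Thus $E_i\in\cP\cap\D^{\le0}$ is a sheaf of the required kind. Sheaves have no negative $\Ext$ groups, so the collection is strong.

For $i>1$, the last step of the second computation is a triangle $M'\to E_i\to M$. Here $M\in\D^{\le-1}$, and $M'$ is a sum of objects $E_1[m]$ with $m\ge0$. Taking $\mathcal H^0$ gives (b).
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Take a frame $(B_0,\ldots,B_k,Q)$ on $Y$ and a nonzero bundle $T_0$ such that
\begin{equation}\label{choice}
\cR(T_0,T_0)=\cR(T_0,Q)=\cR(T_0,B_i)=0\quad\text{for }1\le i\le k.
\end{equation}
Frames exist by proposition~\ref{frames}, and any sufficiently negative line bundle can serve as $T_0$. Construct $\Phi$ and $G_1,\ldots,G_r$ from this $T_0$. Fix an integer $c\ge1$ with $\dim\Hom(G_a,G_b)\le c$ for all $a,b$.

We show by induction on $j$ that $\cB_j$ is generated by a good collection $(P,F_1,\ldots,F_s)$ with $\Se_jF_s=\Phi(Q)[1]$, which satisfies the following conditions for all $i$ and all $l>j$:
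\begin{itemize}
\item[(C1)] $\Hom^{>0}(P,G_l)=\Hom^{>0}(F_i,G_l)=0$;
\item[(C2)] $\dim\Hom(P,G_l)>\max(c,\dim\Hom(P,F_i))$;
\item[(C3)] every nonzero map $P\to F_i$ has a nonzero composition with some map $F_i\to G_l$.
\end{itemize}
For $j=r$, the theorem then follows from lemma~\ref{dual}. We proceed in four steps.

\smallskip
1. \emph{A good collection in $\cB_0$.}

Let $W_n$ be the bundles obtained from the Kronecker pair $(B_0,B_1)$, and let $n\ge2$. The collection $(W_n,W_{n+1},B_2,\ldots,B_k,Q)$ is full and exceptional. By~(\ref{W}), both $W_n$ and $W_{n+1}$ are quotients of sums of copies of $B_1$. Hence
\begin{equation}\label{quot}
\cR(T_0,W_{n+1})=0,\qquad\Hom(W_n\oplus W_{n+1},B_i)=0\quad\text{for }i\ge2.
\end{equation}
Write $\Phi'(E)=\Phi(E\otimes\omega_Y^{-1})$, so that $\Se_0\Phi'(E)=\Phi(E)[2]$. Put
$$(P,F_1,\ldots,F_s)=(\Phi'W_n,\ \Phi'W_{n+1},\ \Phi'B_2,\ldots,\Phi'B_k,\ \Phi'Q[-1]).$$
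Condition (G1) follows from~(\ref{quot}) and the definition of a frame. Condition (G2) follows from~(\ref{choice}), (\ref{quot}) and proposition~\ref{Phi}b. Condition (G3) holds because $\cP$ contains the images of bundles. So the collection is good for every $n\ge2$, and $\Se_0F_s=\Phi(Q)[1]$. Note also that $\Hom(P,F_i)=0$ for $i\ge2$, while $\dim\Hom(P,F_1)=h$ does not depend on $n$.

\smallskip
2. \emph{For $n\gg0$ this collection satisfies \textup{(C1)--(C3)}.}

Condition (C1) holds because $G_l\in\cG$. By lemma~\ref{dual}a, $P$ is a sheaf. So $\Hom^\bullet(P,G_l)$ is concentrated in degree $0$. Denote its dimension by $a_n$.

Assume that $a_n=0$. Then lemma~\ref{dual}c and (C1) give $\Hom^{\ge0}(E_i,G_l)=0$ for all $i$. The $E_i$ are sheaves and generate $\cB$, so $G_l\in\cB^\perp$. This means that $G_l\otimes\omega_\XX^{-1}\in\cA$, and hence $\Ext^2(G_l\otimes\omega_\XX^{-1},G_l)=0$. But this group is dual to $\Hom(G_l,G_l)\ne0$.

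Thus $a_n>0$ for all $n\ge2$. By~(\ref{W}) we have $a_{n-1}+a_{n+1}=ha_n$ for $n\ge3$. So $a_n\to\infty$, and (C2) holds for large $n$.

By lemma~\ref{kron}, a nonzero map $W_n\to W_{n+1}$ is injective with locally free cokernel. As $G_l\in\cG$, it induces a surjection of $\Hom(F_1,G_l)$ onto $\Hom(P,G_l)\ne0$. This proves (C3).

\smallskip
3. \emph{A good collection in $\cB_{j+1}$.}

Suppose that the collection in $\cB_j$ is constructed and $j<r$. Put $G=G_{j+1}$ and $V=\Hom(P,G)$. The object $P$ is a sheaf by lemma~\ref{dual}a. So by (G1) and (C1)--(C3), lemma~\ref{triple} applies to each triple $(P,F_i,G)$. Mutating $(P,F_1,\ldots,F_s,G)$, we obtain the full exceptional collection
\begin{equation}\label{next}
(P^+,\ P,\ F_1^+,\ldots,F_s^+)
\end{equation}
in $\cB_{j+1}$. It satisfies (G1) by lemma~\ref{triple} and the equality $\Hom^\bullet(F_a^+,F_b^+)=\Hom^\bullet(F_a,F_b)$.

Formula~(\ref{serre}) gives $\Se_{j+1}F_i^+=\Se_jF_i$. In particular $\Se_{j+1}F_s^+=\Phi(Q)[1]$. Since $P\in\D^{\le0}$ and $P^+\in\D^{\le1}$, lemma~\ref{rightexact} gives $\Se_{j+1}P\in\D^{\le-2}$ and $\Se_{j+1}P^+\in\D^{\le-1}$. This proves (G2).

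By (C1), every object of~(\ref{next}) is built from $P$, the $F_i$, and the objects $G[-m]$ with $m\ge1$. This proves (G3).

\smallskip
4. \emph{The collection~\textup{(\ref{next})} satisfies \textup{(C1)--(C3)} for $l>j+1$.}

Since $\Ext^2(G,G_l)=0$, we have $\Hom^{>0}(G[-m],G_l)=0$ for $m\ge1$. So (C1) follows from the last paragraph of step 3.

By lemma~\ref{triple}, $\Hom(P^+,F_i^+)=0$ and $\Hom(P^+,P)=V^*$. So the only morphisms to consider in (C2) and (C3) are those from $P^+$ to $P$. Put $V'=\Hom(P,G_l)$, $v=\dim V$ and $v'=\dim V'$. Then $v,v'>c\ge1$. There is an exact sequence
$$\Hom(G,G_l)\to V^*\otimes V'\to\Hom(P^+,G_l),$$
in which the second map is the composition. Its kernel has dimension at most $c<v'$. So the kernel contains no subspace $\xi\otimes V'$ with $\xi\ne0$, which is (C3). Finally,
$$\dim\Hom(P^+,G_l)\ge vv'-c>(v-1)v'\ge\max(v,v'),$$
which gives (C2).

The induction is complete, and theorem~\ref{main} is proved.
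\end{proof}

For a singular point $p\in X$, let $Z_p\subset Y$ be the scheme-theoretic fibre over $p$. It is a divisor, the fundamental cycle of $p$ \cite{Ar}.

\begin{theorem}\label{bundles}
Let $X$ be a rational projective surface with quotient singularities. Suppose that there is an ample class $H$ on $Y$ such that
\begin{equation}\label{cond}
(K_Y+Z_p)\cdot H<0\quad\text{for every singular point }p\in X.
\end{equation}
Then $\D(\XX)$ has a full strong exceptional collection of vector bundles. The assumption holds if $K_X$ is not pseudo-effective. In particular, the conclusion holds for every log Del Pezzo surface.
\end{theorem}

\begin{proof}
First we find a frame for which~(\ref{choice}) holds with $T_0=Q$. Apply proposition~\ref{frames} to the open set of classes in $\Amp^-(Y)$ satisfying~(\ref{cond}). By parts (a) and (b), we get a class $H$ and a frame such that each $B\in\{B_1,\ldots,B_k,Q\}$ is $H$-semistable and
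$$\mu_H(B)>\mu_H(Q)+(K_Y+Z_p)\cdot H\quad\text{for all }p.$$
Therefore
$$H^2(Y,\HHom(Q,B)(-Z_p))=\Hom(B,Q(K_Y+Z_p))^*=0.$$
Also $\Ext^1(Q,B)=0$, since $Q$ is the last object of an exceptional collection. It follows that $H^1(Z_p,\HHom(Q,B)|_{Z_p})=0$. By right exactness of $R^1\pi_*$, this space is the fibre of $\cR(Q,B)$ at $p$. So $\cR(Q,B)=0$ by Nakayama's lemma.

Now run the proof of theorem~\ref{main} with this frame and $T_0=Q$. We get a full strong collection $(E_1,\ldots,E_m)$ of torsion-free sheaves with $E_1=\Phi(Q)$. By proposition~\ref{Phi}a, $E_1$ is a vector bundle. By lemma~\ref{dual}b, there are exact sequences
$$0\to M_i\to\Hom(E_1,E_i)\otimes E_1\to E_i\to0,\qquad i=2,\ldots,m.$$
Since $E_i$ is torsion-free, $M_i$ is reflexive, hence locally free. As $M_i=L_{E_1}E_i$, the collection $(M_2,\ldots,M_m,E_1)$ is full and exceptional. It is strong, because
$$\Hom^\bullet(M_i,M_l)=\Hom^\bullet(E_i,E_l)\quad\text{and}\quad\Hom^\bullet(M_i,E_1)=\Hom(E_1,E_i)^*.$$

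If $K_X$ is not pseudo-effective, then $K_X\cdot A<0$ for some ample class $A$ on $X$. We have $(K_Y+Z_p)\cdot\pi^*A=K_X\cdot A$, so~(\ref{cond}) holds for ample classes close to $\pi^*A$. A log Del Pezzo surface is rational and has ample $-K_X$, so it satisfies all the assumptions.
\end{proof}

\section{The morphism algebra and examples.}\label{examples}

The morphism algebra of a strong exceptional collection is the path algebra of a quiver with relations and without oriented cycles. So theorem~\ref{main} and~\cite{Bo} give the following.

\begin{corollary}
For every rational projective surface $X$ with quotient singularities, $\D(\XX)$ is equivalent to the bounded derived category of finite-dimensional representations of a finite acyclic quiver with relations.
\end{corollary}

Let $X=\mathrm{Proj}\,A$ be a quasi-smooth hypersurface of degree $d<\sum a_i$ in $\P(a_0,a_1,a_2,a_3)$. Suppose that only finitely many $\C^*$-orbits in $\mathrm{Spec}\,A\setminus\{0\}$ have nontrivial stabilizers. Then $X$ is a log Del Pezzo surface, the quotient stack is its canonical stack, and $\coh\XX\cong\qgr(A)$ by~\cite{AKO}. So theorem~\ref{bundles} applies.

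\begin{corollary}
For every such hypersurface, $\D^b(\qgr(A))$ has a full strong exceptional collection of vector bundles. This includes the surfaces of degree $4n-2$ in $\P(1,2,2n-1,4n-3)$ from~\textup{\cite{El}} and those of degree $8k+4$ in $\P(2,2k+1,2k+1,4k+1)$ from~\textup{\cite{GuR}}.
\end{corollary}

Condition~(\ref{cond}) can also hold when $K_X$ is ample. Take $m\ge7$ lines in $\P^2$ with no triple points, and let $Y$ be the blow-up of all their intersection points, with exceptional curves $C_{ab}$. The strict transforms of the lines are disjoint curves of self-intersection $2-m$. Contracting them gives a surface $X$ with $m$ points of type $\frac1{m-2}(1,1)$. If $\ell$ is the pullback of a line, then
$$\pi^*K_X=\frac{m-6}{m-2}\Bigl((m-1)\ell-\sum C_{ab}\Bigr),$$
and $K_X$ is ample. Still $(K_Y+Z_p)\cdot\ell=-2$ for every $p$, so~(\ref{cond}) holds for ample classes close to $\ell$.

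\medskip
\noindent\textbf{Remark.}
Condition~(\ref{cond}) was used only to find a frame with $\cR(Q,Q)=\cR(Q,B_i)=0$ for $i\ge1$. We have neither a construction of such a frame for an arbitrary rational $X$, nor an example in which no full strong exceptional collection of vector bundles exists.

\begin{thebibliography}{KuO}

\bibitem[Ar]{Ar} M.\,Artin, On isolated rational singularities of surfaces, Amer. J. Math. 88 (1966).

\bibitem[AKO]{AKO} D.\,Auroux, L.\,Katzarkov, D.\,Orlov, Mirror symmetry for weighted projective planes and their noncommutative deformations, Ann. of Math. 167 (2008).

\bibitem[Ba]{Ba} P.\,Bakhtary, Tilting bundles on blowups along smooth centers, arXiv:2612.43269.

\bibitem[Bo]{Bo} A.\,Bondal, Representations of associative algebras and coherent sheaves, Math. USSR-Izv. 34 (1990).

\bibitem[BK]{BK} A.\,Bondal, M.\,Kapranov, Representable functors, Serre functors, and mutations, Math. USSR-Izv. 35 (1990).

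\bibitem[BH]{BH} L.\,Borisov, Z.\,Hua, On the conjecture of King for smooth toric Deligne--Mumford stacks, Adv. Math. 221 (2009).

\bibitem[CH]{CH} I.\,Coskun, J.\,Huizenga, Existence of semistable sheaves on Hirzebruch surfaces, arXiv:1907.06739.

\bibitem[DR]{DR} V.\,Dlab, C.\,M.\,Ringel, Quasi-hereditary algebras, Illinois J. Math. 33 (1989).

\bibitem[El]{El} A.\,Elagin, On exceptional collections on some log Del Pezzo surfaces with one singular point, arXiv:0809.5146.

\bibitem[GS]{GS} A.\,J.\,Gomez Saltachin, Derived categories of log del Pezzo surfaces with $\frac13(1,1)$ singularities, arXiv:2606.18238.

\bibitem[GoR]{GoR} A.\,Gorodentsev, A.\,Rudakov, Exceptional vector bundles on projective spaces, Duke Math. J. 54 (1987).

\bibitem[GuR]{GuR} G.\,Gugiatti, F.\,Rota, Full exceptional collections for anticanonical log del Pezzo surfaces, arXiv:2205.00553.

\bibitem[HP]{HP} L.\,Hille, M.\,Perling, Tilting bundles on rational surfaces and quasi-hereditary algebras, Ann. Inst. Fourier 64 (2014).

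\bibitem[HV]{HV} L.\,Hille, M.\,Van den Bergh, Fourier--Mukai transforms, in: Handbook of tilting theory, Cambridge Univ. Press, 2007.

\bibitem[IU]{IU} A.\,Ishii, K.\,Ueda, The special McKay correspondence and exceptional collections, Tohoku Math. J. 67 (2015), arXiv:1104.2381.

\bibitem[Ka]{Ka} Y.\,Kawamata, Derived categories of toric varieties, Michigan Math. J. 54 (2006).

\bibitem[KY]{KY} S.\,Koenig, D.\,Yang, Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras, Doc. Math. 19 (2014).

\bibitem[KM]{KM} J.\,Koll\'ar, S.\,Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

\bibitem[KuO]{KuO} S.\,Kuleshov, D.\,Orlov, Exceptional sheaves on del Pezzo surfaces, Russian Acad. Sci. Izv. Math. 44 (1995).

\bibitem[Li]{Li} J.\,Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969).

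\bibitem[Or1]{Or1} D.\,Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Russian Acad. Sci. Izv. Math. 41 (1993).

\bibitem[Or2]{Or2} D.\,Orlov, Remarks on generators and dimensions of triangulated categories, Mosc. Math. J. 9 (2009).

\bibitem[VdB]{VdB} M.\,Van den Bergh, Three-dimensional flops and noncommutative rings, Duke Math. J. 122 (2004).

\end{thebibliography}

\end{document}
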